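\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Outer billiards with an invariant hypersurface of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berezovik and Bialy showed that the outer billiard around a symplectically self-polar convex body has an invariant hypersurface of 4-periodic orbits. They proved a converse assuming that the body is $C^2$-smooth and that both the body and the orbits are centrally symmetric. We prove the converse for $C^1$-smooth bodies under either one of the two symmetry assumptions, and show that it fails in every dimension when both are dropped. With no symmetry at all, we characterize the $C^1$-smooth strictly convex bodies in $\R^{2n}$ that have an invariant hypersurface of 4-periodic, or of 3-periodic, orbits: they are the equality cases of an inequality between two extremal symplectic areas. Finally, for every rational rotation number we parametrize all smooth bodies near the ball that keep the corresponding invariant sphere of periodic orbits. This gives real-analytic examples of every period $q\geq3$, including self-polar ones.
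\end{abstract}

\maketitle

\section{Introduction}

Genin and Tabachnikov~\cite{GT} showed that the circle has many deformations whose outer billiard keeps an invariant curve of periodic points with a prescribed rotation number. For centrally symmetric curves and period four, such an invariant curve characterizes Radon curves~\cite{BBT}. The outer billiard map $T$ is also defined in $(\R^{2n},\omega)$, around any strictly convex body $X$ with $C^1$-smooth boundary~\cite{Tab95}. We call such a body a \emph{table}. For $n>1$ the theory of twist maps is not available, and much less is known.

The closest earlier work is that of Berezovik and Bialy~\cite{BB}. Put
\[
h_X(v)=\max_{x\in X}\omega(x,v),\qquad X^\omega=\{v:\ h_X(v)\leq1\},
\]
and recall that $X$ is \emph{symplectically self-polar} if $X=X^\omega$. Such bodies are centrally symmetric~\cite[Lemma 3.1]{BK}. By \cite[Theorem 3.1 and Lemma 4.1]{BB}, a centrally symmetric 4-periodic trajectory passes through each boundary point of a self-polar table, and the vertices of these trajectories fill a topological sphere. By \cite[Theorem 3.2]{BB}, a centrally symmetric $C^2$-smooth table with such a trajectory through each boundary point is self-polar up to dilation. For related families of orbits in Minkowski billiards see~\cite{ACT26}. We improve these theorems in three ways.

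First, Theorem~\ref{thm:converse} proves the converse for $C^1$-smooth tables, which answers \cite[Question 6.3]{BB}. It needs only one of the two symmetry assumptions: either the table is centrally symmetric, or the trajectories are parallelograms with arbitrary centres. By Corollary~\ref{cor:examples}, the two assumptions cannot be dropped together, even for real-analytic tables.

Second, we find the condition that replaces self-polarity when there is no symmetry. For a closed $q$-gon $Z=(z_j)$ let
\[
A(Z)=\frac12\sum_j\omega(z_j,z_{j+1}),\qquad L(Z)=\frac12\sum_j h_X(z_{j+1}-z_j),
\]
and define
\[
A_q^-(X)=\inf_{A(Z)>0}\frac{L(Z)^2}{A(Z)},\qquad
A_q^+(X)=\sup\Big\{A(Z):\ \frac{z_j+z_{j+1}}2\in X\ \text{for all } j\Big\}.
\]
Thus $A_4^+$ is twice the largest symplectic area of a parallelogram in $X$, while $A_4^-$ is an isoperimetric constant for quadrilaterals. For $q=3,4$ one has $A_q^-\leq A_q^+$. Theorem~\ref{thm:main} states that \emph{an arbitrary table has an invariant hypersurface of $q$-periodic points if and only if equality holds}. The hypersurface is then a sphere, and it contains every $q$-periodic point. In the plane, a criterion of this form appears in~\cite{BBS}.

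Third, we treat all periods. Theorem~\ref{thm:local} describes, for every rational rotation number and every $n$, all smooth tables near the ball that keep the corresponding invariant sphere of periodic points. This extends the planar result of~\cite{GT}. As far as we know, no examples other than ellipsoids were known for $n>1$ and $q\neq4$. The theorem also yields real-analytic self-polar bodies other than ellipsoids, which answers \cite[Question 6.4]{BB}.

As a by-product, the 4-periodic points of a positively curved $C^2$-smooth table have measure zero in every dimension (Corollary~\ref{cor:ivrii}). For results of this kind in the plane see \cite{TZ,Sh}, and for period three in all dimensions see \cite{I3a,I3b}.

Several ideas are borrowed. The symplectic area is used as a generating function in \cite{Tab03,ACT24}, and $A_q^-$ is a polygonal version of Clarke's dual action principle~\cite{Cl}. Lemma~\ref{lem:graph} follows Minty's argument for monotone sets~\cite{Mi}, as used in optimal transport~\cite{MPW}. In Section~\ref{sec:examples} we avoid a loss of derivatives in the manner of G\"unther~\cite{Gu}, and obtain analyticity by a parameter trick as in~\cite{An}.

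\section{Preliminaries}

We identify $\R^{2n}$ with $\CC^n$, so that $\omega(x,y)=\langle ix,y\rangle$, and denote the unit sphere by $S$. A \emph{closed hypersurface} is a non-empty compact topological $(2n-1)$-manifold without boundary in $\R^{2n}$.

Let $X$ be a table. For $v\neq0$ let $x(v)$ be the unique point of $X$ that maximizes $\omega(\cdot,v)$. The map $x\colon S\to\partial X$ is a homeomorphism. The function $h_X$ is $C^1$-smooth away from the origin, and
\begin{equation}\label{eq:dh}
dh_X(v)=\omega(x(v),\cdot),\qquad T_{x(v)}\partial X=\ker\omega(\cdot,v).
\end{equation}
Every point outside $X$ equals $x(v)-v$ for a unique $v\neq0$. The outer billiard map is the homeomorphism of $\R^{2n}\setminus X$ given by $T(x(v)-v)=x(v)+v$; see \cite{Tab95,BB}.

For a polygon $Z=(z_j)_{j\in\mathbb Z/q}$, $q\geq3$, denote its midpoints and half-sides by
\[
m_j=\tfrac12(z_j+z_{j+1}),\qquad v_j=\tfrac12(z_{j+1}-z_j).
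\]
We call $Z$ a \emph{trajectory} if $Tz_j=z_{j+1}$ for all $j$, that is, if $v_j\neq0$ and $m_j=x(v_j)$. We then say that $Z$ passes through the points $m_j$. Let $Y_q=\{z:T^qz=z\}$. The symmetric bilinear form of the quadratic form $A$ is
\[
B(Z,Z')=\frac14\sum_j\big(\omega(z_j,z'_{j+1})+\omega(z'_j,z_{j+1})\big)=\sum_j\omega(m_j,v_j').
\]
Since $\sum v_j=0$, the quantity $L(Z)=\sum h_X(v_j)$ does not change when $X$ is translated. Hence, with $\varrho>0$ the inradius of $X$,
\begin{equation}\label{eq:L}
L(Z)\geq\varrho\sum_j|v_j|.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $Z$ be a polygon whose midpoints lie in $X$.
\begin{enumerate}
\item[(a)] $B(Z,Z')\leq L(Z')$ for every $Z'$. Equality holds if and only if $m_j=x(v_j')$ whenever $v_j'\neq0$.
\item[(b)] $Z$ is a trajectory if and only if $A(Z)=L(Z)>0$.
\item[(c)] If $Z$ is a trajectory, then $\omega(v_j,v_{j+1})>0$ for all $j$.
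\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds term by term. Together with \eqref{eq:L} it shows that a trajectory satisfies $A=L>0$. Conversely, let $A(Z)=L(Z)>0$. If $v_j\neq0$, then $m_j=x(v_j)$, and by strict convexity both ends of the $j$th side lie outside $X$. If $v_j=0$, both ends equal $m_j\in X$. So sides of these two kinds are never adjacent. Since $L(Z)>0$, all sides are of the first kind, and $Z$ is a trajectory.

For (c), note that $m_1-m_0=v_0+v_1$. Hence $\omega(v_0,v_1)=\omega(m_1-m_0,v_1)\geq0$, with equality only if $m_0=m_1$. In that case $v_1=-v_0$ and $x(v_0)=x(-v_0)$, which is impossible.
\end{proof}

In the rest of this section $q\in\{3,4\}$ and $\zeta=e^{2\pi i/q}$. Every $q$-gon has a unique Fourier expansion
\begin{equation}\label{eq:fourier}
z_j=c+\kappa(\zeta^jp+\zeta^{-j}r)+(-1)^jw,\qquad \kappa=\Big(\frac q2\sin\frac{2\pi}q\Big)^{-1/2},
\end{equation}
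with $c,p,r,w\in\CC^n$, where the last term is omitted for $q=3$. In these coordinates
\[
A(Z)=|p|^2-|r|^2.
\]
We write $[Z]=(p,r)$ and regard $A$ and $B$ as non-degenerate forms on $W=\CC^n\oplus\CC^n$. The half-sides do not depend on $c$. The midpoints do not depend on $w$, and they determine $(c,p,r)$ linearly. Therefore
\[
K=\{[Z]:\ m_j\in X\ \text{for all } j\}
\]
is a convex body in $W$ with the origin in its interior. Put
\[
\ell(P)=\max_{Q\in K}B(Q,P),\qquad \Sigma=\{P\in K:\ \ell(P)=A(P)>0\}.
\]
Note that $\ell(P)>0$ for $P\neq0$, and that $\ell(P)\geq A(P)$ for $P\in K$.

\begin{lemma}\label{lem:sigma}
The set $Y_q$ is compact, and $z\mapsto[(T^jz)_j]$ is a homeomorphism of $Y_q$ onto $\Sigma$. The numbers $A_q^-$ and $A_q^+$ are the least and the greatest area of a $q$-periodic trajectory, and
\begin{equation}\label{eq:Apm}
A_q^-=\inf_{A(P)>0}\frac{\ell(P)^2}{A(P)},\qquad A_q^+=\max_{P\in K}A(P).
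\end{equation}
\end{lemma}

\begin{proof}
We claim that $\ell(P)=\min\{L(Z):[Z]=P\}$, which gives \eqref{eq:Apm}. For $q=3$ this is clear, because the midpoints of a triangle are arbitrary. For $q=4$ they are subject to the single condition $\sum(-1)^jm_j=0$. This subspace meets the interior of $X^4$, so Lagrange duality gives
\[
\max\Big\{\sum_j\omega(m_j,v_j):\ m_j\in X,\ \sum_j(-1)^jm_j=0\Big\}=\min_{w\in\CC^n}\sum_jh_X\big(v_j+(-1)^jw\big),
\]
and the minimum is attained. This is the claim.

If $Z$ is a trajectory, then $[Z]\in\Sigma$ by Lemma~\ref{lem:basic}. Conversely, given $P\in\Sigma$, choose $c$ in \eqref{eq:fourier} so that the midpoints lie in $X$, and $w$ so that $L(Z)=\ell(P)=A(Z)$. Then $Z$ is a trajectory.

If two trajectories satisfy $[Z]=[Z']$, then $B(Z,Z')=A(Z')=L(Z')$. Hence $m_j=x(v'_j)=m_j'$, so $c=c'$ and $v_j'$ is a positive multiple of $v_j$. If $w\neq w'$, all $v_j$ are parallel to $w-w'$, contrary to Lemma~\ref{lem:basic}(c). So the map $Y_q\to\Sigma$ is a continuous bijection.

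By \eqref{eq:Apm} we have $A_q^-\leq A\leq A_q^+$ on $\Sigma$. A maximum point of $A$ on $K$ lies in $\Sigma$, as one sees by differentiating along segments in $K$. Next, let $P_*$ maximize $A$ on the convex body $\{\ell\leq1\}$, so that $A(P_*)=1/A_q^-$ and $A_q^->0$. Differentiating along segments again, we get $B(A_q^-P_*,P)\leq\ell(P)$ for all $P\in W$. This means that $A_q^-P_*\in K$. Since $\ell(A_q^-P_*)\leq A_q^-=A(A_q^-P_*)$, this point lies in $\Sigma$. So both extreme values are attained.

Finally, the trajectories are the polygons with midpoints in $X$ and $A=L\in[A_q^-,A_q^+]$. By \eqref{eq:L} they form a compact set, so the bijection is a homeomorphism.
\end{proof}

The next lemma is our substitute for Birkhoff's graph theorem. Define $\pi\colon\Sigma\to S$ by $\pi(p,r)=p/|p|$.

\begin{lemma}\label{lem:graph}
There is a constant $C$ such that for all $P,P'\in\Sigma$
\[
|P-P'|^2+|A(P)-A(P')|\leq C\,|\pi(P)-\pi(P')|^2.
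\]
In particular, $Y_q$ is homeomorphic to the compact set $\pi(\Sigma)\subset S$.
\end{lemma}

\begin{proof}
Write $P=s(\rho u,\xi)$, where $s=\sqrt{A(P)}$, $u=\pi(P)$ and $\rho=\sqrt{1+|\xi|^2}$. Do the same for $P'$, and assume that $s\leq s'$. From $B(P',P)\leq\ell(P)=s^2$ we obtain $\rho\rho'\langle u,u'\rangle-\langle\xi,\xi'\rangle\leq s/s'$, that is,
\[
\big(\rho\rho'-\langle\xi,\xi'\rangle-1\big)+\Big(1-\frac s{s'}\Big)\leq\frac{\rho\rho'}2\,|u-u'|^2.
\]
The first bracket equals $\cosh d-1$, where $d$ is the distance between $(\rho,\xi)$ and $(\rho',\xi')$ in the hyperboloid model of hyperbolic space. Since $\Sigma$ is compact, $s$, $1/s$ and $\xi$ are bounded on it. Hence $|\xi-\xi'|^2+|s-s'|$ is at most a constant times $|u-u'|^2$, and the lemma follows.
\end{proof}

\section{4-Periodic trajectories}

We first show that the symmetry of a table passes to each of its 4-periodic trajectories.

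\begin{lemma}\label{lem:symmetric}
If $X=-X$, then every 4-periodic trajectory satisfies $z_{j+2}=-z_j$.
\end{lemma}

\begin{proof}
Since $T(-z)=-Tz$, the polygon $Z'=(-z_{j+2})_j$ is also a trajectory. By \eqref{eq:fourier} we have $[Z']=[Z]$, so $Z'=Z$ by Lemma~\ref{lem:sigma}.
\end{proof}

To go in the opposite direction we use the equality case of Minkowski's quadratic inequality, due to Bol; see \cite[Section 7.6]{Sch}. For convex bodies $X,D\subset\R^{2n}$ with interior points, define the mixed volumes $V_k$ by
\begin{equation}\label{eq:mixed}
\vol\big((1-t)D+tX\big)=\sum_{k=0}^{2n}\binom{2n}k(1-t)^{2n-k}t^kV_k,\qquad 0\leq t\leq1.
\end{equation}
\emph{If $\partial D$ is $C^1$-smooth and $V_1^2=V_0V_2$, then $X$ and $D$ are homothetic.}

\begin{theorem}\label{thm:converse}
For a strictly convex body $X\subset\R^{2n}$ with $C^1$-smooth boundary the following are equivalent.
\begin{enumerate}
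\item[(a)] After a translation and a dilation, $X$ is symplectically self-polar.
\item[(b)] $X$ has a centre of symmetry, and a 4-periodic trajectory passes through every point of $\partial X$.
\item[(c)] Through every point of $\partial X$ there passes a 4-periodic trajectory that is a parallelogram.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is \cite[Theorem 3.1]{BB}, and (b)$\Rightarrow$(c) follows from Lemma~\ref{lem:symmetric}. Assume (c). The body $D=\frac12(X-X)$ is a table, and $\omega(\cdot,v)$ is maximized on it at $x_D(v)=\frac12(x(v)-x(-v))$. Put
\[
c(v)=\tfrac12\big(x(v)+x(-v)\big),\qquad\text{so that}\qquad x(\pm v)=c(v)\pm x_D(v).
\]

Take $a\in\partial D$, say $a=x_D(v)$, and a parallelogram trajectory through $x(v)$, with centre $e$. Its half-sides have the form $b,-a',-b,a'$, where $b$ is a positive multiple of $v$. Its midpoints are $e+a'$, $e+b$, $e-a'$, $e-b$. From $x(\pm b)=e\pm a'$ we get $a'=x_D(b)=a$. Also $x(\mp a)=e\pm b$. Thus for every $a\in\partial D$ there is $b\neq0$ with
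\begin{equation}\label{eq:ab}
x_D(b)=a,\qquad x_D(a)=-b,\qquad x(\pm b)=c(a)\pm a.
\end{equation}

\emph{Step 1: a dilate of $D$ is self-polar.} By \eqref{eq:dh} and \eqref{eq:ab}, the differential $dh_D(a)=\omega(-b,\cdot)$ vanishes on $T_a\partial D=\ker\omega(\cdot,b)$. So $h_D$ restricts to a $C^1$-function with zero differential on the connected $C^1$-manifold $\partial D$. It therefore equals a constant $\alpha>0$ there. Hence $D=\{h_D\leq\alpha\}=\alpha D^\omega$, and $D/\sqrt\alpha$ is self-polar.

\emph{Step 2: $X$ is a translate of $D$.} Let $N(a)$ be the outer unit normal of $D$ at $a$. By \eqref{eq:ab}, the points $c(a)\pm a$ lie on $\partial X$, and the outer normals there are $\pm N(a)$. For any $\tilde a\in\partial D$, comparing them with the points $c(\tilde a)\pm\tilde a\in X$ gives
\begin{equation}\label{eq:small}
|\langle c(a)-c(\tilde a),N(a)\rangle|\leq\langle a-\tilde a,N(a)\rangle=o(|a-\tilde a|).
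\end{equation}
The last estimate is uniform, because $\partial D$ is compact and $C^1$-smooth.

The boundary of the table $X_t=(1-t)D+tX$ is parametrized by $a_t=a+tc(a)$, $a\in\partial D$, and its outer normal at $a_t$ is $N(a)$. The first variation formula for volume gives
\[
\frac d{dt}\vol X_t=\int_{\partial X_t}\langle c(a),N(a)\rangle\,d\mathcal H^{2n-1}(a_t).
\]
On the other hand, \eqref{eq:dh} shows that $c=-i\nabla g$ away from the origin, where $g=h_X-h_D$. Mollifying $g$, we approximate $c$, uniformly on compact subsets of $\R^{2n}\setminus\{0\}$, by smooth Hamiltonian vector fields on $\R^{2n}$. These are divergence-free. So for small $t$ the flux of $c$ through $\partial X_t$ is zero. Subtracting this flux, we obtain
\[
\frac d{dt}\vol X_t=\int_{\partial X_t}\langle c(a)-c(a_t),N(a)\rangle\,d\mathcal H^{2n-1}(a_t).
\]
Now $c(a_t)=c(\tilde a)$, where $\tilde a$ is the radial projection of $a_t$ to $\partial D$, and $|a-\tilde a|=O(t)$. By \eqref{eq:small} the integral is $o(t)$. Hence $\vol X_t=\vol D+o(t^2)$, which by \eqref{eq:mixed} means that $V_0=V_1=V_2$. By Bol's theorem $X$ is homothetic to $D$. The two bodies have the same widths, so they are translates.
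\end{proof}

\begin{remark}\label{rem:symmetric}
Let $X=-X$. By Lemma~\ref{lem:symmetric} and \eqref{eq:dh}, a 4-periodic trajectory passes through $a\in\partial X$ exactly when $a$ is a critical point of $h_X|_{\partial X}$, and its area is then $4h_X(a)$. By Lemma~\ref{lem:sigma}, the numbers $A_4^\pm$ are therefore the best constants in
\[
\tfrac14A_4^-\,X^\omega\subset X\subset\tfrac14A_4^+\,X^\omega.
\]
So for symmetric tables the equality $A_4^-=A_4^+$ is self-polarity up to dilation.
\end{remark}

\section{Invariant hypersurface}

We now drop all symmetry assumptions.

\begin{theorem}\label{thm:main}
Let $X\subset\R^{2n}$ be a strictly convex body with $C^1$-smooth boundary, and let $q\in\{3,4\}$. Then $A_q^-(X)\leq A_q^+(X)$, and the following are equivalent.
\begin{enumerate}
\item[(a)] Some closed hypersurface consists of $q$-periodic points.
\item[(b)] The set $Y_q$ of all $q$-periodic points is a topological $(2n-1)$-sphere enclosing $X$.
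\item[(c)] All $q$-periodic trajectories have the same symplectic area.
\item[(d)] $A_q^-(X)=A_q^+(X)$.
\end{enumerate}
If they hold, then a $q$-periodic trajectory passes through every point of $\partial X$.
\end{theorem}

\begin{proof}
The inequality and the equivalence of (c) and (d) are contained in Lemma~\ref{lem:sigma}. Clearly (b) implies (a). Consider the condition
\begin{equation}\label{eq:onto}
\pi(\Sigma)=S.
\end{equation}
We show that each of (a) and (d) implies \eqref{eq:onto}, and that \eqref{eq:onto} implies (b) and (c).

Assume (a). By Lemma~\ref{lem:graph} the hypersurface embeds in $\pi(\Sigma)\subset S$. Its image is compact, and it is open in $S$ by invariance of domain. So \eqref{eq:onto} holds.

Assume (d), and fix $u\in S$. Let $E=\{(tu,r):t\in\R,\ r\in\CC^n\}\subset W$, and let $P$ maximize $A$ on the part of $K\cap E$ where $t\geq0$. Then $A(P)>0$, so $t>0$ at $P$. Differentiating along segments, we get $B(Q,P)\leq A(P)$ for all $Q\in K\cap E$. By the Hahn--Banach theorem, $B(\cdot,P)|_E$ extends to a linear functional on $W$ that is at most $A(P)$ on $K$. Write this functional as $B(\cdot,P')$. Then $\ell(P')\leq A(P)$, and $P'-P$ is $B$-orthogonal to $E$. Hence $P'-P=(p',0)$ with $\langle p',u\rangle=0$, and $A(P')=A(P)+|p'|^2$. By \eqref{eq:Apm},
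\[
A_q^-\leq\frac{\ell(P')^2}{A(P')}\leq\frac{A(P)^2}{A(P)+|p'|^2}\leq A(P)\leq A_q^+.
\]
So (d) forces $p'=0$. Then $\ell(P)\leq A(P)$, that is, $P\in\Sigma$. Since $\pi(P)=u$, this proves \eqref{eq:onto}.

Now assume \eqref{eq:onto}. By Lemma~\ref{lem:graph} the function $A\circ\pi^{-1}$ on $S$ has zero differential everywhere, which gives (c). The same lemma shows that $Y_q$ is a sphere. Regard $m_j$, $v_j$, $p$, $r$ as functions of $z_0\in Y_q$. By Lemma~\ref{lem:basic}(c), the map $v_0\colon Y_q\to\CC^n\setminus\{0\}$ is homotopic to
\[
v_0+v_1=\frac\kappa2\big((\zeta^2-1)p+(\zeta^{-2}-1)r\big).
\]
Since $|r|<|p|$, this map is in turn homotopic to $(\zeta^2-1)p$. Therefore $m_0=x(v_0)\colon Y_q\to\partial X$ has degree $\pm1$. In particular it is onto, which is the last assertion of the theorem. The segments $[m_0,z_0]$ avoid the interior of $X$. So $Y_q$ has winding number $\pm1$ around the interior points of $X$, and (b) follows.
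\end{proof}

In several cases the last assertion can be reversed.

\begin{corollary}\label{cor:pointwise}
Let $q\in\{3,4\}$, and suppose that a $q$-periodic trajectory passes through every boundary point of a table $X$. Then conditions \textup{(a)--(d)} of Theorem~\ref{thm:main} hold in each of the following cases: $q=3$; $X$ is centrally symmetric; $\partial X$ is real-analytic with positive curvature.
\end{corollary}

\begin{proof}
For $q=3$ at most one trajectory passes through each point. This is shown in~\cite{I3a}, and here is a short proof. If $m_0=m_0'$, then $v_0'=tv_0$ with $t>0$, so the triangle $Z'-tZ$ has a degenerate side. By Lemma~\ref{lem:basic}, $B(Z,Z')\leq\alpha=\min\{A(Z),A(Z')\}$. Hence $0=A(Z'-tZ)\geq(1-t)^2\alpha$, which gives $t=1$ and $Z=Z'$. Thus $m_0\colon Y_3\to\partial X$ is a homeomorphism, and (a) holds.

For $q=4$ and symmetric $X$, condition (d) follows from Theorem~\ref{thm:converse} and Remark~\ref{rem:symmetric}.

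In the last case $T$ is analytic, so $Y_q$ is a compact real-analytic set. It embeds in $S$ and is mapped onto $\partial X$ by the analytic map $m_0$, so its dimension is $2n-1$. A compact real-analytic set of dimension $d$ has non-zero $d$th homology modulo~2~\cite{BH}, and so does not embed in $\R^d$. Hence \eqref{eq:onto} holds.
\end{proof}

Lemma~\ref{lem:graph} also bounds the size of $Y_q$ when there is no invariant hypersurface.

\begin{corollary}\label{cor:ivrii}
For every table and $q\in\{3,4\}$ the set $Y_q$ is nowhere dense. If $\partial X$ is $C^2$-smooth with positive curvature, then $Y_q$ has finite $(2n-1)$-dimensional Hausdorff measure.
\end{corollary}

\begin{proof}
The first claim holds because $Y_q$ is compact and embeds in $S$. For the second, it is enough by Lemma~\ref{lem:graph} to show that $z_0$ is a Lipschitz function on $\Sigma$. By compactness the lengths $|v_j|$ are bounded below. So positive curvature gives a constant $\delta>0$ such that any two trajectories satisfy
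\[
\big|[Z]-[Z']\big|^2\geq A(Z-Z')=\sum_j\big(\omega(m_j-m_j',v_j)+\omega(m_j'-m_j,v_j')\big)\geq\delta\sum_j|m_j-m_j'|^2.
\]
Thus the $m_j$ are Lipschitz on $\Sigma$. So are the characteristic directions $e_j=v_j/|v_j|$, since $\partial X$ is $C^2$-smooth. Finally,
\[
z_0=m_0-\frac{\omega(m_1-m_0,e_1)}{\omega(e_0,e_1)}\,e_0,
\]
and the denominator is bounded away from zero by Lemma~\ref{lem:basic}(c) and compactness.
\end{proof}

\section{Examples}\label{sec:examples}

In this section the period is arbitrary. Fix coprime positive integers $k,q$ with $k/q<1/2$, and put
\[
\theta=\frac{\pi k}q,\qquad\tau=\tan\theta,\qquad\zeta=e^{2i\theta}=\frac{1+i\tau}{1-i\tau}.
\]
The outer billiard map of the unit ball is $T_0z=e^{2i\arccos(1/|z|)}z$. On the sphere $|z|=1/\cos\theta$ it is multiplication by $\zeta$. The function
\[
\omega(z,T_0^qz)=|z|^2\sin\big(2q\arccos(1/|z|)\big)
\]
vanishes on this sphere and has non-zero radial derivative there. Let $U$ be an open spherical shell around the sphere, so thin that $|z|>1$ and this derivative does not vanish on the closure of $U$.

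Let $\mathcal F$ be the space of $C^\infty$-functions $\varphi$ on $S$ for which $\sum_{j=0}^{q-1}\varphi(\zeta^ju)$ does not depend on $u$. We write $C^{l+1/2}$ for the H\"older space $C^{l,1/2}$, with a rotation-invariant norm, and $\|\varphi\|$ for the norm in $C^{7/2}$.

\begin{theorem}\label{thm:local}
There are $\varepsilon>0$ and an injective map $\varphi\mapsto X_\varphi$ from $\{\varphi\in\mathcal F:\|\varphi\|<\varepsilon\}$ to the set of $C^\infty$-smooth positively curved tables in $\R^{2n}$, with the following properties.
\begin{enumerate}
\item[(a)] There is a smooth embedding $z_\varphi\colon S\to U$ such that the outer billiard map of $X_\varphi$ satisfies $Tz_\varphi(u)=z_\varphi(\zeta u)$. So $z_\varphi(S)$ is an invariant sphere of points of least period $q$. One of its trajectories passes through each point of $\partial X_\varphi$.
\item[(b)] The Euclidean support function of $X_\varphi$ equals $1+\varphi+O(\|\varphi\|^2)$, uniformly on $S$.
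\item[(c)] If $\varphi$ is real-analytic, then so are $\partial X_\varphi$ and $z_\varphi$. If $\varphi$ is even, then $X_\varphi=-X_\varphi$.
\item[(d)] Every $C^\infty$-smooth table that is sufficiently $C^4$-close to the unit ball, and has a closed hypersurface of $q$-periodic points in $U$, is one of the $X_\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the equation.} We look for the invariant sphere in the form $z(u)=(1-i\tau)(u+y(u))$, where $y\colon S\to\CC^n$ is small in $C^{5/2}$. Let $R$ be the pull-back by $u\mapsto\zeta u$. It acts on functions and forms in the usual way, and on vector-valued maps by $Ry(u)=\zeta^{-1}y(\zeta u)$. Let $M=\frac1q\sum_{j=0}^{q-1}R^j$ and $e=Ry-y$. Since $z(\zeta u)=(1+i\tau)(u+Ry(u))$, the segment from $z(u)$ to $z(\zeta u)$ has midpoint $m=u+\mu$ and half-side $v=i\tau u+\nu$, where
\[
\mu=\tfrac12(y+Ry)+\tfrac{i\tau}2e,\qquad\nu=\tfrac12e+\tfrac{i\tau}2(y+Ry).
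\]
The map $m$ is $C^2$-close to the inclusion of $S$, so it parametrizes the boundary of a positively curved table containing the origin. Also $\omega(m,v)>0$. By \eqref{eq:dh}, this table satisfies $Tz(u)=z(\zeta u)$ for all $u$ if and only if the 1-form $\omega(dm,v)$ on $S$ vanishes. Using $\langle du,u\rangle=0$ and $\mu+i\nu/\tau=ie/\sin2\theta$, we find that $\tau^{-1}\omega(dm,v)=d\sigma-\beta+\eta$, where
\[
\sigma=\langle\mu,u\rangle,\qquad\beta=\frac{\langle ie,du\rangle}{\sin2\theta},\qquad\eta=\frac{\omega(d\mu,\nu)}\tau.
\]
So we must solve
\begin{equation}\label{eq:main}
d\sigma-\beta+\eta=0.
\end{equation}

\emph{Step 2: the linear part.} To fix the parametrization we take $y$ in the Banach space
\[
\mathcal Y=\{y\in C^{5/2}(S,\CC^n):\ My(u)\in\R u\ \text{for all } u\}.
\]
Let $\mathcal Z$ be the space of pairs $(\sigma,\beta)$ consisting of a function and a 1-form on $S$, both of class $C^{5/2}$, with $M\beta=0$. We claim that $y\mapsto(\sigma,\beta)$ is an isomorphism $\mathcal Y\to\mathcal Z$.

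The operator $R-1$ is invertible on $\ker M$. Hence an element $y\in\mathcal Y$ is specified by the $R$-invariant function $s=\langle My,u\rangle$ and the field $e\in\ker M$, and both can be prescribed freely. For $f=\langle y,u\rangle$ we have
\[
Mf=s,\qquad(R-1)f=\langle ie,iu\rangle,\qquad\sigma=\tfrac12(f+Rf)+\tfrac\tau2\langle ie,u\rangle.
\]
Let $(\sigma,\beta)\in\mathcal Z$ be given. The form $\beta$ prescribes exactly the part of $ie$ tangent to $S$. Averaging the third equation gives $s=M\sigma$. Since $iu$ is tangent to $S$, the first two equations then determine $f$. The third determines the normal part $\langle ie,u\rangle$, which has zero average, as required. This proves the claim.

\emph{Step 3: the quadratic part.} The form $\eta$ is only of class $C^{3/2}$. However, $d\eta$ is a sum of products of first derivatives of $\mu$ and $\nu$, so it is also of class $C^{3/2}$. Take the Hodge decomposition $\eta=d\psi+\gamma$, where $\int_S\psi=0$ and $d^*\gamma=0$. Both $\Delta\psi=d^*\eta$ and $\Delta\gamma=d^*d\eta$ lie in $C^{1/2}$. By the Schauder estimates, $\psi$ and $\gamma$ are continuous quadratic functions of $y\in\mathcal Y$ with values in $C^{5/2}$.

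Moreover $M\gamma=0$. Indeed, $\mu(\zeta^ju)$ and $\nu(\zeta^ju)$ are the midpoints and half-sides of the polygon $\Xi(u)=\big((1-i\tau)y(\zeta^ju)\big)_j$. Therefore
\[
q\tau M\eta=B(d\Xi,\Xi)=\tfrac12\,d\big(A(\Xi)\big).
\]
So $M\gamma$ is exact. It is also co-closed, and hence zero.

We obtain a map
\[
F\colon\mathcal Y\to\mathcal Z,\qquad F(y)=(\sigma+\psi,\ \beta-\gamma),
\]
which is the sum of a linear isomorphism and a continuous quadratic map. By the inverse function theorem it has a real-analytic inverse near zero. Equation \eqref{eq:main} says precisely that $F(y)=(\varphi,d\varphi)$ for some function $\varphi$. Such a pair lies in $\mathcal Z$ if and only if $\varphi\in C^{7/2}$ and $M\varphi$ is constant. Thus the small solutions of \eqref{eq:main} in $\mathcal Y$ are exactly the maps $y_\varphi=F^{-1}(\varphi,d\varphi)$ for small functions $\varphi$ of this kind. Let $z_\varphi$ and $X_\varphi$ be the corresponding embedding and table.

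\emph{Step 4: proof of \textup{(a)--(c)}.} The unitary group acts by $(g\cdot y)(u)=gy(g^{-1}u)$, and $F$ is equivariant. Hence for fixed $u_0\in S$
\[
y_\varphi(gu_0)=g\,y_{\varphi\circ g}(u_0),\qquad g\in\mathrm U(n).
\]
If $\varphi$ is smooth or real-analytic, then so is the map $g\mapsto\varphi\circ g$ from $\mathrm U(n)$ to $C^{7/2}$. The right-hand side is then smooth or real-analytic in $g$. The group acts transitively on $S$, so $y_\varphi$ has the same regularity. If $\varphi$ is even, taking $g=-1$ shows that $y_\varphi$ is odd. This proves (a) and (c).

For (b), note that $\|\mu\|_{C^1}=O(\|\varphi\|)$. For $u,u'\in S$ we therefore have
\[
\langle m(u'),u\rangle=1-\tfrac12|u-u'|^2+\sigma(u)+O\big(\|\varphi\|\,|u-u'|\big).
\]
The maximum over $u'$ is $1+\sigma(u)+O(\|\varphi\|^2)$, and $\sigma=\varphi-\psi=\varphi+O(\|\varphi\|^2)$.

\emph{Step 5: proof of \textup{(d)} and of injectivity.} If $\partial X$ is $C^l$-close to $S$, $l\geq2$, then $T$ is $C^{l-1}$-close to $T_0$ on a fixed neighbourhood of $\overline U$. The zero set $Y$ of $\omega(z,T^qz)$ in $U$ is then a radial graph, $C^{l-1}$-close to the round sphere. Suppose that $U$ contains a closed hypersurface of $q$-periodic points. This hypersurface lies in $Y$, and so equals $Y$ by invariance of domain. The same applies to $TY\subset U$, so $TY=Y$.

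For $z\in Y$ let $\Pi(z)\in S$ be the direction of the vector
\[
(1-i\tau)^{-1}\sum_{j=0}^{q-1}\zeta^{-j}T^jz.
\]
Then $\Pi(Tz)=\zeta\,\Pi(z)$, and for the ball $\Pi((1-i\tau)u)=u$. So $\Pi\colon Y\to S$ is a diffeomorphism. Its inverse $z(u)=(1-i\tau)(u+y(u))$ satisfies $Tz(u)=z(\zeta u)$, and $y$ is small in $C^{l-1}$. At the point $z(u)$ the displayed vector equals $q(u+My(u))$, so $My(u)\in\R u$.

In the situation of (d) we have $l=4$, so $y$ is a small smooth solution of \eqref{eq:main} in $\mathcal Y$. By Step~3, $y=y_\varphi$, where $\varphi=\sigma+\psi$ is smooth and small. Hence $X=X_\varphi$. Finally, for $X=X_\varphi$ we may take $l=2$, and the same formula shows that $z_\varphi=\Pi^{-1}$. So $X_\varphi$ determines $y_\varphi$, and hence $\varphi$.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] For every $q\geq3$ there is a real-analytic positively curved table in $\R^{2n}$, with no centre of symmetry, that has an invariant sphere of points of least period $q$ and a $q$-periodic trajectory through every boundary point. In particular, Theorem~\ref{thm:converse} fails if both symmetry assumptions are dropped.
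\item[(b)] There are real-analytic symplectically self-polar convex bodies in $\R^{2n}$ that are not ellipsoids.
\end{enumerate}
\end{corollary}

\begin{proof}
If $l\geq3$ is not divisible by $q$, then $\varphi(u)=t\operatorname{Re}(u_1^l)$ lies in $\mathcal F$. For small $t\neq0$, the support function of $X_\varphi$ on the circle $u=(e^{is},0,\dots,0)$ is
\[
H(s)=1+t\cos ls+O(t^2).
\]
For (a) take $l=2q+1$. The support function of a centrally symmetric body is the sum of an even and a linear function, whereas $H$ has a non-zero $l$th harmonic.

For (b) take $q=4$ and $l=6$. Then $X_\varphi=-X_\varphi$, so a dilate of $X_\varphi$ is self-polar by Theorem~\ref{thm:converse}. It is not an ellipsoid, because $H^2$ has a non-zero sixth harmonic.
\end{proof}

\section{Discussion and open questions}

\begin{question}
Suppose that a 4-periodic trajectory passes through every boundary point of a table in $\R^{2n}$, $n\geq2$. Must there be an invariant hypersurface of 4-periodic points? Corollary~\ref{cor:pointwise} proves this for symmetric tables and for positively curved analytic ones. The argument used for $q=3$ does not extend, since a quadrilateral with a degenerate side can have non-zero area.
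\end{question}

\begin{question}
For $q\geq5$ our description is only local. Theorem~\ref{thm:main} does not extend literally: for the ball, $Y_q$ contains the spheres with rotation numbers $1/q$ and $2/q$, whose trajectories have different areas. Is there a global criterion for each rotation number, in terms of minimax values of $L^2/A$?
\end{question}

\begin{question}
Does $Y_4$ have measure zero for every table, with no assumption on the curvature?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACT24}
P.~Albers, A.~Chavez Caliz, and S.~Tabachnikov.
Outer symplectic billiards, 2024. arXiv:2409.07990.

\bibitem{ACT26}
P.~Albers, A.~Chavez Caliz, and S.~Tabachnikov.
Symplectic billiards as Minkowski billiards, 2026. arXiv:2607.05986.

\bibitem{An}
S.~B. Angenent.
Nonlinear analytic semiflows.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{BBS}
S.~Baranzini, M.~Bialy, and A.~Sorrentino.
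Isoperimetric-type inequalities for Mather's $\beta$-function of convex billiards, 2025. arXiv:2509.06915.

\bibitem{BB}
M.~Berezovik and M.~Bialy.
Outer billiards of symplectically self-polar convex bodies, 2025. arXiv:2501.12165.

\bibitem{BK}
M.~Berezovik and R.~Karasev.
Symplectic polarity and Mahler's conjecture, 2022. arXiv:2211.14630.

\bibitem{BBT}
M.~Bialy, G.~Bor, and S.~Tabachnikov.
Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation.
\emph{Commun. Amer. Math. Soc.}, 2:232--282, 2022.

\bibitem{BH}
A.~Borel and A.~Haefliger.
La classe d'homologie fondamentale d'un espace analytique.
\emph{Bull. Soc. Math. France}, 89:461--513, 1961.

\bibitem{Cl}
F.~H. Clarke.
A classical variational principle for periodic Hamiltonian trajectories.
\emph{Proc. Amer. Math. Soc.}, 76:186--188, 1979.

\bibitem{GT}
D.~Genin and S.~Tabachnikov.
On configuration spaces of plane polygons, sub-Riemannian geometry and periodic orbits of outer billiards.
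\emph{J. Mod. Dyn.}, 1:155--173, 2007.

\bibitem{Gu}
M.~G\"unther.
On the perturbation problem associated to isometric embeddings of Riemannian manifolds.
\emph{Ann. Global Anal. Geom.}, 7:69--77, 1989.

\bibitem{MPW}
R.~J. McCann, B.~Pass, and M.~Warren.
Rectifiability of optimal transportation plans.
\emph{Canad. J. Math.}, 64:924--934, 2012.

\bibitem{Mi}
G.~J. Minty.
Monotone (nonlinear) operators in Hilbert space.
\emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{Sch}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second edition, Cambridge University Press, 2014.

\bibitem{Sh}
A.~Sharipova.
Ivrii's conjecture for some cases in outer and symplectic billiards, 2024. arXiv:2402.18782.

\bibitem{Tab95}
S.~Tabachnikov.
On the dual billiard problem.
\emph{Adv. Math.}, 115:221--249, 1995.

\bibitem{Tab03}
S.~Tabachnikov.
On three-periodic trajectories of multi-dimensional dual billiards.
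\emph{Algebr. Geom. Topol.}, 3:993--1004, 2003.

\bibitem{TZ}
A.~Tumanov and V.~Zharnitsky.
Periodic orbits in outer billiards, 2006. arXiv:math/0608529.

\bibitem{I3a}
\emph{Ivrii's conjecture for 3-periodic multidimensional outer billiards}.
Preprint, arXiv:2612.31983.

\bibitem{I3b}
\emph{Ivrii's conjecture for three-periodic outer symplectic billiards}.
Preprint, arXiv:2612.41103.

\end{thebibliography}

\end{document}
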